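\documentclass[a4paper,10pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathrm{U}_1}
\newcommand{\FO}{\mathrm{FO}^2}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\WO}{\mathcal{WO}}
\newcommand{\Ofin}{\mathcal{O}_{\mathit{fin}}}
\newcommand{\NEXP}{\textsc{NExpTime}}

\begin{document}

\title{A Short Proof for the Uniform One-Dimensional Fragment with a Linear Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
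The uniform one-dimensional fragment $\U$ generalizes two-variable logic to
relations of arbitrary arity. Iso-Tuisku and Kuusisto proved that its
satisfiability problems over linear orders, well-orders and finite linear orders
are \NEXP-complete. We give a short proof of this theorem. An ordered model is
compressed into an exponentially small model in which the order may be violated
inside certain intervals, and repeating those intervals restores the order.
The argument is the same for the three classes, and the upper bound depends on no
earlier decidability or small model result.
\end{abstract}

\section{Introduction}

Satisfiability of two-variable logic $\FO$ is \NEXP-complete \cite{Furer,GKV}, and
Otto \cite{Otto} showed that it remains so when one binary symbol is required to
denote a linear order, a well-order or a finite linear order. Hella and Kuusisto
\cite{HK} introduced the \emph{uniform one-dimensional fragment} $\U$ in order to
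carry $\FO$ over to relations of higher arity. In $\U$, a block of quantifiers
leaves at most one variable free, and the relational atoms with several variables
that are combined under a block must all use the same set of variables.
Kiero\'nski and Kuusisto \cite{KK} proved that $\U$ with equality is
\NEXP-complete. Iso-Tuisku and Kuusisto \cite{IK} (see also \cite{Thesis}) then
extended all three results of Otto to $\U$.

The proof in \cite{IK}, the only one of which we are aware, is a reduction to
unordered satisfiability. It enlarges a model by cloning, summarizes the result in
an admissibility tuple, and translates the tuple into sixteen groups of axioms.
An ordered model is recovered from the axioms by a long case analysis, which
depends on the class of orders and on the size and position of the witnesses.
Since the axioms are exponentially long, the small model construction of \cite{KK}
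must also be reopened to obtain the optimal bound.

In this article we prove the same theorem by two direct constructions. The first
cuts a model into exponentially many intervals, keeps a small core and two rounds
of its witnesses, and redirects the witnesses of the last round into the core.
This may reverse the order of some pairs, but a reversed pair always lies in a
single interval, and that interval lacks an endpoint on the relevant side. The
second construction repeats the intervals, so that a witness on the wrong side
can be taken from the next or the previous copy. The three classes differ only in
the set that indexes the copies, which is $\mathbb{Z}$, $\mathbb{N}$ or $\{0\}$.
We need no cloning, no auxiliary axiomatization and no result on unordered $\U$.

Several ingredients come from earlier work. The normal form, the live part of a
witness and the storing of free witnesses are from \cite{KK}. Redirecting a last
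round of witnesses into a core of extremal elements is a form of the circular
witnessing scheme of \cite{GKV}. It was used for finite ordered models of $\FO$ by
Bednarczyk and Grange \cite{BG}, and later in \cite{FKM,BKS}. Intervals determined
by the ranges of $1$-types, a weakened order relation and periodic models all
occur in \cite{IK}, which builds on \cite{Otto}. Our second construction is a
variant of Segerberg's bulldozing of clusters in modal logic \cite{Segerberg}.
What we add is a choice of intervals and core for which redirection works in
infinite models of $\U$ as well, and leaves only defects that bulldozing repairs.

Section \ref{sec:prelim} fixes the notation and proves two basic facts about
$\U$. Section \ref{sec:compress} contains the first construction, and
Section \ref{sec:reduce} the second one together with the main theorem.

\section{Preliminaries}\label{sec:prelim}

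Vocabularies are relational, with symbols of positive arity. Structures
$\fA,\fB,\fM$ have nonempty domains $A,B,M$. For a set $X$ of variables, an
\emph{$X$-atom} is an atom $Rx_1\ldots x_k$, other than an equality, with
$\{x_1,\ldots,x_k\}=X$. The logic $\U$ is the least set of formulae that contains
all equalities and all atoms in a single variable, is closed under Boolean
connectives, and obeys the following rule. Let $X\subseteq\{x_0,\ldots,x_k\}$, and
let $\psi$ be a Boolean combination of $X$-atoms and of $\U$-formulae with free
variables among $x_0,\ldots,x_k$. Then the \emph{blocks}
$\exists x_1\ldots\exists x_k\,\psi$ and $\exists x_0\ldots\exists x_k\,\psi$
belong to $\U$. As in \cite{IK}, the order symbol $<$ is subject to this rule like
any other binary symbol.

A \emph{matrix} is a Boolean combination of equalities, atoms in a single variable
and $X$-atoms for one fixed set $X$, whose members are the \emph{live variables}.
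We take $X=\emptyset$ if the first two kinds of atoms suffice. When a matrix is
evaluated at a tuple, the values of the live variables form the \emph{live set} of
the tuple.

A sentence is in \emph{normal form} if it is a conjunction of \emph{existential
conjuncts} $\forall x\exists\bar y\,\psi(x,\bar y)$ and \emph{universal conjuncts}
$\forall\bar x\,\psi(\bar x)$, where each $\psi$ is a matrix. A \emph{witness} for
an element $a$ and an existential conjunct is a tuple $(a,\bar b)$ that satisfies
its matrix. The witness is \emph{free} if $a$ is not in its live set.

\begin{proposition}[\cite{KK}]\label{prop:nf}
From a $\U$-formula one can compute in polynomial time a normal form sentence,
with additional unary symbols, such that the formula is satisfiable in a structure
iff some expansion of that structure satisfies the sentence.
\end{proposition}

\begin{proof}
Close the formula existentially, obtaining $\exists\bar z\,\theta$ with $\bar z$
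nonempty. While $\theta$ contains a quantifier, choose an innermost block
$\exists\bar y\,\psi$ in it, so that $\psi$ is a matrix. Let $x$ be the free
variable of the block. If there is none, let $x$ be a variable quantified by the
nearest enclosing block, and rename $\bar y$ to avoid it. Replace the block by $Px$
for a fresh symbol $P$, and record the conjuncts
$\forall x\exists\bar y\,(Px\rightarrow\psi)$ and
$\forall x\forall\bar y\,(\psi\rightarrow Px)$, which say that $Px$ is equivalent
to the block. When $\theta$ has become a matrix, record
$\forall x\exists\bar z\,\theta$ with $x$ fresh.
\end{proof}

\subsection{Structure classes}\label{sec:classes}

We write $\cO$, $\WO$ and $\Ofin$ for the classes of structures in which $<$ is,
respectively, a strict linear order, a well-order and a linear order of a finite
domain. The \emph{satisfiability problem over} such a class asks whether a given
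formula, over an arbitrary vocabulary, is satisfiable in a member of the class.
From now on $\cK$ is one of the three classes, and
\[
Z:=\mathbb{Z}\ \text{ if }\cK=\cO,\qquad
Z:=\mathbb{N}\ \text{ if }\cK=\WO,\qquad
Z:=\{0\}\ \text{ if }\cK=\Ofin .
\]
In each case $Z$ contains $0$ and is closed under addition.

We also fix a normal form sentence $\varphi$ that includes the conjunct
\begin{equation}\label{eq:tour}
\forall x\forall y\,\bigl((x=y\vee x<y\vee y<x)\wedge\neg(x<y\wedge y<x)\bigr).
\end{equation}
Adding this conjunct does not affect satisfiability over $\cK$. It makes $<$ a
\emph{tournament} in every model of $\varphi$: the relation is irreflexive and
orients every pair of distinct elements in exactly one way, but it need not be
transitive. Let $n\geq 2$ be the total number of quantifiers in $\varphi$. All
structures below are over the vocabulary $\tau$ of $\varphi$.

\subsection{Types and tables}

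The \emph{type} (or $1$-type) of an element $a$ records which relations contain
the tuple $(a,\ldots,a)$. There are $t:=2^{|\tau|}$ types. The \emph{table} of a
finite set $S$ with $|S|\geq 2$ records which relations contain which tuples whose
set of entries is \emph{exactly} $S$. Every tuple is governed by just one type or
table, so we can define a structure by choosing all types and tables
independently. The symbol $<$ occurs only in types and in tables of pairs.

Let $f$ be an injection from a subset of $A$ into $B$, defined on all of $S$. It
\emph{preserves the table of $S$} if
$\bar a\in R^{\fA}\Leftrightarrow f(\bar a)\in R^{\fB}$ for all $R\in\tau$ and all
tuples $\bar a$ whose set of entries is $S$. If $f$ preserves types, this
condition holds automatically for $|S|\leq 1$.

\begin{lemma}\label{lem:transfer}
Let $\psi$ be a matrix and $\bar a$ a tuple of $\fA$. Let $f$ be an injection from
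the entries of $\bar a$ into $B$ that preserves types and the table of the live
set of $\bar a$. Then $\fA\models\psi(\bar a)$ iff $\fB\models\psi(f(\bar a))$.
\end{lemma}

\begin{proof}
Equalities keep their truth values because $f$ is injective, and atoms in a single
variable because $f$ preserves types. Any other atom is evaluated at a tuple whose
set of entries is the live set.
\end{proof}

\begin{lemma}\label{lem:universal}
Suppose that every $V\subseteq B$ with $|V|\leq n$ has an injection
$g_V\colon V\rightarrow A$ that preserves types and the table of $V$. If $\fA$
satisfies the universal conjuncts of $\varphi$, then so does $\fB$.
\end{lemma}

\begin{proof}
Evaluate the matrix of a universal conjunct at a tuple of $\fB$. Let $V$ be the set
of entries and $S\subseteq V$ the live set. The map $g_V$ shows that $\fA$ has at
least as many elements of each type as $V$ has. Hence $g_S$ extends to a
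type-preserving injection on $V$, and Lemma \ref{lem:transfer} applies.
\end{proof}

\section{Compressing ordered structures}\label{sec:compress}

We first define the finite objects that the decision procedure will guess. We then
extract one from an arbitrary model in $\cK$.

\subsection{Defining certificates}

Consider a finite model $\fB$ of $\varphi$, a linear order $\prec$ on $B$, and a
partition of $B$ into $\prec$-intervals, called \emph{cells}. An element is
\emph{repeatable} if its cell is not a singleton. An \emph{inversion} is a
two-element set on which the tournament $<^{\fB}$ disagrees with $\prec$.

\begin{definition}\label{def:cert}
These data form a \emph{$\cK$-certificate} for $\varphi$ if the following hold.
\begin{itemize}
\item[(C1)] The type of every repeatable element is realized at least $n$ times
in $\fB$.
\item[(C2)] If the cell of $p$ precedes the cell of $q$, or if $p$ and $q$ lie in
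the same non-singleton cell (possibly $p=q$), then there are elements
$p'<^{\fB}q'$ with the types of $p$ and $q$, respectively.
\item[(C3)] For every $a\in B$ and every existential conjunct there is a witness
whose live set either is not an inversion, or is a pair $\{a,b\}$ inside one cell
such that $\varepsilon(a,b)\in Z$. Here $\varepsilon(a,b):=1$ if $a<^{\fB}b$, and
$\varepsilon(a,b):=-1$ if $b<^{\fB}a$.
\end{itemize}
The \emph{size} of the certificate is $|B|$.
\end{definition}

\begin{example}
Let $\varphi$ be the conjunction of $\forall x\exists y\,(x<y)$ and
\eqref{eq:tour}, so that $n=4$. Take a single cell $0\prec1\prec2\prec3$, and let
$<^{\fB}$ agree with $\prec$ except that $3<^{\fB}0$. The witness $(3,0)$ uses an
inversion with $\varepsilon(3,0)=1$. This is a certificate for $\cO$ and $\WO$, but
not for $\Ofin$. Once the cell is repeated, each copy of $3$ will use the next
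copy of $0$.
\end{example}

For the rest of this section, let $\fA\in\cK$ be a model of $\varphi$. We denote
its order by $\prec$.

\subsection{Partitioning a model into intervals}

For $a\in A$ and a type $\alpha$, count the realizations of $\alpha$ on each side
of $a$, up to the threshold $n$:
\begin{align*}
\lambda_\alpha(a)&:=\min\bigl(n,\,|\{b\preceq a\mid b\text{ has type }\alpha\}|\bigr),\\
\rho_\alpha(a)&:=\min\bigl(n,\,|\{b\succeq a\mid b\text{ has type }\alpha\}|\bigr).
\end{align*}
The functions $\lambda_\alpha$ and $-\rho_\alpha$ are non-decreasing, and their sum
over all $\alpha$ takes integer values between $-nt$ and $nt$. The nonempty level
sets of this sum are the \emph{cells} of $\fA$. They are intervals, and there are
at most $2nt+1$ of them. By monotonicity, each $\lambda_\alpha$ and each
$\rho_\alpha$ is constant on a cell $I$. We write $\lambda_\alpha(I)$ and
$\rho_\alpha(I)$ for the values.

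In every cell $I$ choose elements $\ell_I\preceq r_I$, distinct unless $|I|=1$, such
that $\ell_I$ is the least element of $I$ if there is one, and $r_I$ is the greatest
element of $I$ if there is one. Then choose sets
\[
L_I\subseteq\{b\in A\mid b\preceq\ell_I\}
\qquad\text{and}\qquad
R_I\subseteq\{b\in A\mid b\succeq r_I\}
\]
that contain, for each type $\alpha$, exactly $\lambda_\alpha(I)$ and
$\rho_\alpha(I)$ elements of type $\alpha$, respectively.

\subsection{Selecting a core and its witnesses}

The \emph{core} $B_0\subseteq A$ consists of
\begin{itemize}
\item the set $L_I\cup R_I\cup\{\ell_I\}$ for every cell $I$, and
\item for every type $\alpha$ and every existential conjunct, the entries of one
free witness for an element of type $\alpha$, provided that $\fA$ has such a
witness.
\end{itemize}
Thus $|B_0|\leq(2nt+1)^2+nt\leq 10n^2t^2$.

Suppose that $a\notin B_0$ has a free witness for some conjunct. Then the core
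contains a free witness for that conjunct and an element $c$ of the same type.
Replace every occurrence of $c$ in this witness by $a$. The replacement is
injective, preserves types and fixes the live set pointwise, so it yields a witness
for $a$ by Lemma \ref{lem:transfer}. We can therefore fix a witness for every
$a\in A$ and every existential conjunct in such a way that the following holds.
\begin{itemize}
\item[$(*)$] If $a\notin B_0$ and a fixed witness for $a$ is free, then its entries
lie in $B_0\cup\{a\}$ and its live set lies in $B_0$.
\end{itemize}
Let $W(a)$ consist of $a$ and the entries of all its fixed witnesses, so that
$|W(a)|\leq n$. Define
\[
B_1:=\bigcup_{a\in B_0}W(a)\qquad\text{and}\qquad B:=\bigcup_{a\in B_1}W(a).
\]
Then $B_0\subseteq B_1\subseteq B$ and $|B|\leq 10n^4t^2$.

\subsection{Redirecting witnesses}

Only the elements of $B\setminus B_1$ can lack witnesses in $\fA{\upharpoonright}B$.
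Let $a$ be such an element and $I$ its cell. As $\ell_I\in B_0$, we have
$\ell_I\neq a$. Hence $I$ is not a singleton, and $L_I$ and $R_I$ are disjoint. For
each type $\alpha$, the set $W(a)$ has at most $\lambda_\alpha(I)$ elements of type
$\alpha$ below $a$ and at most $\rho_\alpha(I)$ above $a$. So there is a
type-preserving injection $f_a\colon W(a)\rightarrow B_0\cup\{a\}$ with
\begin{equation}\label{eq:f}
f_a(a)=a,\qquad f_a(c)\in L_I\ \text{ for }c\prec a,\qquad
f_a(c)\in R_I\ \text{ for }c\succ a.
\end{equation}

We obtain $\fB$ from $\fA{\upharpoonright}B$ as follows. For every
$a\in B\setminus B_1$ and every set $S$ with $a\in S\subseteq W(a)$ and $|S|\geq2$,
\emph{redefine} the table of $f_a(S)$ so that $f_a$, as a map from $\fA$ to $\fB$,
preserves the table of $S$. No table is redefined twice: the set $f_a(S)$
determines $a$ as its only element outside $B_0$, and then determines $S$ because
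$f_a$ is injective. Observe that
\begin{itemize}
\item[$(**)$] a redefined set is not contained in $B_1$, and it is disjoint from
$B_1\setminus B_0$.
\end{itemize}

\begin{lemma}\label{lem:compress}
The structure $\fB$, with the order $\prec$ and the cells $I\cap B$, is a
$\cK$-certificate for $\varphi$.
\end{lemma}

\begin{proof}
The universal conjuncts hold by Lemma \ref{lem:universal}, where $g_V$ is the
restriction of $f_a^{-1}$ if $V$ is a redefined set $f_a(S)$, and the identity
otherwise.

(C1) Let $a$ and $a'$ be distinct elements of a cell $I$, and let $a$ have type
$\alpha$. If $a'\prec a$, then $a$ is counted in $\lambda_\alpha(a)$ but not in
$\lambda_\alpha(a')$. The two values are equal, so both are $n$, and $L_I$ contains
$n$ elements of type $\alpha$. If $a\prec a'$, the same holds for $R_I$.

(C2) Let $I$ and $J$ be the cells of $p$ and $q$ in $\fA$. Under either hypothesis
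of (C2) we have $\ell_I\prec r_J$. Since $p$ is counted at $p$, some $p'\in L_I$
has the type of $p$. Likewise some $q'\in R_J$ has the type of $q$. Then
$p'\preceq\ell_I\prec r_J\preceq q'$. The pair $\{p',q'\}\subseteq B_0$ keeps its
table, so $p'<^{\fB}q'$.

It remains to prove (C3), which also gives the existential conjuncts. Let
$a\in B$, and let $\bar w$ be its fixed witness for some conjunct, with live set $S$.

Suppose first that $a\in B_1$ or that $\bar w$ is free. The entries of $\bar w$ lie
in $B$, by the definition of $B$ or by $(*)$. If $a\in B_0$, then $S\subseteq B_1$.
If $a\notin B_0$ and $\bar w$ is free, then $S\subseteq B_0$. Otherwise $S$
contains $a\in B_1\setminus B_0$. By $(**)$, the set $S$ keeps its table in each
case. So $S$ is not an inversion, and $\bar w$ is a witness in $\fB$ by
Lemma \ref{lem:transfer}.

Suppose now that $a\notin B_1$ and $a\in S$. Then $f_a(\bar w)$ is a witness for $a$
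in $\fB$ by Lemma \ref{lem:transfer}. Assume that its live set is an inversion
$\{a,b\}$. Write $S=\{a,c\}$ with $b=f_a(c)$, and let $I$ be the cell of $a$ in
$\fA$. The table of $\{a,b\}$ was copied from $\{a,c\}$, so \eqref{eq:f} leaves two
possibilities.
\begin{itemize}
\item If $a<^{\fB}b$, then $a\prec c$ and $b\in R_I$, whence $r_I\preceq b\prec a$.
Thus $b\in I$, and by the choice of $r_I$ the cell $I$ has no greatest element. So
$\fA$ is infinite, and $1\in Z$.
\item If $b<^{\fB}a$, then $c\prec a$ and $b\in L_I$, whence
$a\prec b\preceq\ell_I$. Thus $b\in I$, and $I$ has no least element. So $\fA$ is
not well-ordered, and $-1\in Z$.\qedhere
\end{itemize}
\end{proof}

\section{Reducing ordered satisfiability to finding a certificate}\label{sec:reduce}

We now show that certificates characterize satisfiability over $\cK$, and derive
the complexity bound.

\begin{lemma}\label{lem:main}
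The following are equivalent.
\begin{itemize}
\item[(a)] $\varphi$ has a model in $\cK$.
\item[(b)] $\varphi$ has a $\cK$-certificate of size at most $10n^4t^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:compress} gives the implication from (a) to (b). For the converse,
we turn a $\cK$-certificate on $\fB$ into a model $\fM\in\cK$.

\smallskip\noindent
\textbf{1. \textit{Repeating the cells.}} Let
\[
M:=\{(b,j)\in B\times Z\mid b\text{ is repeatable or }j=0\},
\]
and let $\pi(b,j):=b$. Give $(b,j)$ the type of $b$. Define a linear order
$\sqsubset$ on $M$ by comparing first the cells of the elements $b$, then the
indices $j$, and finally the elements $b$ under $\prec$. This order is a
concatenation of finitely many pieces, each of which is a point or a $Z$-indexed
sequence of copies of a finite cell. Hence it is a well-order if $Z=\mathbb{N}$,
and finite if $Z=\{0\}$.

\smallskip\noindent
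\textbf{2. \textit{Defining the tables.}} Let $V\subseteq M$ with $|V|\leq n$. A
\emph{pattern} for $V$ is a type-preserving injection $g\colon V\rightarrow B$ such
that, if $V=\{u,v\}$ with $u\sqsubset v$, then $g(u)<^{\fB}g(v)$.

Every such $V$ has a pattern. If $V=\{u,v\}$ with $u\sqsubset v$, then $\pi(u)$ and
$\pi(v)$ satisfy the hypothesis of (C2), and the resulting elements $p',q'$ are
distinct because $<^{\fB}$ is irreflexive. If $|V|\neq2$, treat each type
separately. Either $\fB$ has at least $n$ elements of the type, or by (C1) none of
them is repeatable, and then $\pi$ is injective on the elements of that type.

Fix a pattern $g_V$ for each $V$, choosing $\pi{\upharpoonright}V$ whenever this map
is a pattern. For $|V|\geq2$, give $V$ the table that $g_V$ preserves. Tuples with
more than $n$ distinct entries belong to no relation. This defines $\fM$. Since
$<^{\fB}$ is a tournament, $<^{\fM}$ coincides with $\sqsubset$, so $\fM\in\cK$. By
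Lemma \ref{lem:universal}, $\fM$ satisfies the universal conjuncts.

\smallskip\noindent
\textbf{3. \textit{Lifting the witnesses.}} Consider $(a,j)\in M$ and an
existential conjunct. Let $\bar w$ be a witness for $a$ as in (C3), with live set
$S$. Define $s\colon B\rightarrow M$ by $s(b):=(b,j)$ if $b$ is repeatable and
$s(b):=(b,0)$ otherwise. Then $s(a)=(a,j)$, and $s$ is increasing from $\prec$ to
$\sqsubset$. If $S$ is an inversion $\{a,b\}$, change the single value $s(b)$ to
$(b,j+\varepsilon(a,b))$. This is an element of $M$, because $b$ shares its cell
with $a$ and $Z$ is closed under addition.

Whether or not the change is made, $\pi\circ s$ is the identity, and if $|S|=2$,
then $s$ is increasing on $S$ from $<^{\fB}$ to $\sqsubset$. So $\pi$ restricts to a
pattern for $s(S)$, and this is the pattern that we chose. Therefore $s$ is an
injection that preserves types and the table of $S$. By Lemma \ref{lem:transfer},
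$s(\bar w)$ is a witness for $(a,j)$. Thus $\fM\models\varphi$.
\end{proof}

The decision procedure for $\cK$ is now immediate.
\begin{enumerate}
\item Convert the input into normal form and add the conjunct \eqref{eq:tour}. Call
the result $\varphi$.
\item Guess a $\tau$-structure $\fB$ with at most $10n^4t^2$ elements, a linear
order on $B$ and a partition of $B$ into intervals.
\item Accept iff $\fB\models\varphi$ and (C1)--(C3) hold.
\end{enumerate}

\begin{theorem}[Iso-Tuisku and Kuusisto \cite{IK}]\label{thm:main}
Over each of the classes $\cO$, $\WO$ and $\Ofin$, the satisfiability problem of
$\U$ is \NEXP-complete.
\end{theorem}

\begin{proof}
The procedure is correct by Proposition \ref{prop:nf} and Lemma \ref{lem:main}, and
$|\varphi|$ is polynomial in the length of the input. We have
$|B|\leq2^{O(|\varphi|)}$, and both $n$ and all arities are at most $|\varphi|$.
Hence the guess has length $2^{O(|\varphi|^2)}$, and step 3 can be carried out in
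time $2^{O(|\varphi|^2)}$ by running through the tuples of length at most $n$.

The lower bound is inherited from $\FO$, as in \cite{IK}. Satisfiability of
relational $\FO$-sentences is \NEXP-hard \cite{Furer}, and every satisfiable such
sentence has a finite model \cite{GKV}. These sentences belong to $\U$, and we may
assume that they do not mention $<$. Since every finite set can be linearly
ordered, such a sentence is satisfiable iff it has a model in $\cK$.
\end{proof}

\section{Conclusion}

We have derived the \NEXP\ upper bound for $\U$ over linear orders, well-orders and
finite linear orders from a single kind of certificate. As $\FO$ is contained in
$\U$, this also reproves the three upper bounds of Otto \cite{Otto} for one order.
The proof describes the models explicitly. A normal form sentence $\varphi$ as in
Section \ref{sec:classes} that is satisfiable over $\Ofin$ has a model there with
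at most $10n^4t^2$ elements. Over $\WO$ and $\cO$, it suffices to consider orders
made of at most $2nt+1$ consecutive pieces, each of which is a point or a copy of
$\mathbb{N}$ or $\mathbb{Z}$, respectively.

\begin{thebibliography}{99}

\bibitem{BG}
B.~Bednarczyk and J.~Grange.
About the expressive power and complexity of order-invariance with two variables.
\emph{Logical Methods in Computer Science}, 21(1):30:1--30:28, 2025.

\bibitem{BKS}
B.~J.~Bednarczyk, D.~Kojelis and K.~Szyma\'nski.
Two variables and two-dimensional structures.
arXiv:2610.20937, 2026.

\bibitem{FKM}
O.~Fiuk, E.~Kiero\'nski and V.~Michielini.
Two-variable logic for hierarchically partitioned and ordered data.
arXiv:2512.09508, 2025.

\bibitem{Furer}
M.~F\"urer.
The computational complexity of the unconstrained limited domino problem (with
implications for logical decision problems).
In \emph{Logic and Machines: Decision Problems and Complexity}, LNCS 171, pages
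312--319. Springer, 1984.

\bibitem{GKV}
E.~Gr\"adel, P.~G.~Kolaitis and M.~Y.~Vardi.
On the decision problem for two-variable first-order logic.
\emph{Bulletin of Symbolic Logic}, 3(1):53--69, 1997.

\bibitem{HK}
L.~Hella and A.~Kuusisto.
One-dimensional fragment of first-order logic.
In \emph{Advances in Modal Logic 10}, 2014. arXiv:1404.4004.

\bibitem{Thesis}
J.~Iso-Tuisku.
\emph{On the Uniform One-Dimensional Fragment over Ordered Models}.
M.Sc.\ thesis, University of Tampere, 2017.

\bibitem{IK}
J.~Iso-Tuisku and A.~Kuusisto.
Uniform one-dimensional fragment over ordered structures.
arXiv:1812.08732, 2018.

\bibitem{KK}
E.~Kiero\'nski and A.~Kuusisto.
Complexity and expressivity of uniform one-dimensional fragment with equality.
In \emph{Proceedings of MFCS}, 2014. arXiv:1409.0731.

\bibitem{Otto}
M.~Otto.
Two variable first-order logic over ordered domains.
\emph{Journal of Symbolic Logic}, 66(2):685--702, 2001.

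\bibitem{Segerberg}
K.~Segerberg.
Modal logics with linear alternative relations.
\emph{Theoria}, 36:301--322, 1970.

\end{thebibliography}

\end{document}
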